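\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\inqml}{\textnormal{\textsc{InqML}}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\bbar}{\mathbf{b}}
\newcommand{\xbar}{\mathbf{x}}

\title{Bisimulation Invariance in Inquisitive Modal Logic:\\ A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

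\begin{document}
\maketitle

\begin{abstract}
Inquisitive modal logic, \inqml, adds questions to the language of modal logic. Ciardelli and Otto showed that it expresses exactly the bisimulation-invariant first-order properties of worlds over four classes of two-sorted structures: all relational models, the finite ones, the locally full ones, and the finite locally full ones. We give a short, self-contained proof of this theorem. Copies of a given model are arranged along two tracks, one ending in a loop and the other in a dead end. The pigeonhole principle, applied once per quantifier, shows that a first-order formula cannot distinguish the starting points of long enough tracks. One construction serves all four classes, and neither Gaifman locality nor a first-order game is needed.
\end{abstract}

\section{Introduction}

Inquisitive logic evaluates formulae at sets of worlds, which allows it to treat statements and questions together. Its modal version \inqml\ \cite{Diss} is interpreted in models that attach to each world a downward closed family of sets of worlds. First-order logic can speak about such models once they are presented with two sorts, one for worlds and one for sets of worlds. Downward closure is not a first-order condition, so the classical compactness arguments do not apply directly.

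Ciardelli and Otto \cite{CO17,CO21} introduced bisimilarity $\sim$ and its approximations $\sim^n$ for these models and proved the following two results. The second is their main theorem, an analogue of the theorems of van Benthem \cite{vB} and Rosen \cite{Rosen}.

\begin{theorem}\label{thm:EF}
If there are finitely many atoms, two information states are $n$-bisimilar exactly when they support the same \inqml-formulae of modal depth at most $n$.
\end{theorem}

\begin{theorem}\label{thm:main}
Over relational inquisitive models, the properties of worlds definable in \inqml\ are exactly the $\sim$-invariant first-order ones. The same holds over finite models, over locally full models, and over finite locally full models.
\end{theorem}

Their proof of Theorem~\ref{thm:main} adapts Otto's elementary proof of the van Benthem--Rosen theorem \cite{Otto04}. A model is partially unfolded and then truncated to a Gaifman neighbourhood. The unfolding and the truncation are each padded with disjoint copies of both. The results are compared in an Ehrenfeucht--Fra\"\i ss\'e game, in which the second player maintains clusters of pebbles at shrinking distances. (Abramsky and Marsden \cite{AM} isolate this step of \cite{Otto04} as the Workspace Lemma.) The empty state needs separate treatment, since it is adjacent to every world. Mei\ss ner and Otto \cite{MO} give another argument, by compactness and saturation, but it assumes a stronger form of invariance and does not apply to finite models.\footnote{See also the recent article \cite{Otto26} on characterisation theorems of this kind. Its full text was not available to us, so our comparison is with the proofs just cited.}

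The proof given here replaces the unfolding, truncation and padding by one explicit model on the set $W\times\{0,\dots,n\}\times\{+,-\}$. It replaces the game by a count. The new model has $n+1$ permutations that exchange two distinguished worlds. Each atomic fact is disturbed by at most one of them, and each element has at most two images under them. A quantifier therefore costs at most half of the permutations, and $n=2^q$ suffices for quantifier rank $q$. This is also the value of $n$ used in \cite{CO17}.

The supporting results become shorter too. One observation about downward closure replaces the simultaneous induction on three families of characteristic formulae in \cite{CO17}. It gives both Theorem~\ref{thm:EF} and the translation of \inqml\ into first-order logic. No result of the cited papers is assumed.

Several ideas are inherited. The plan of comparing a model with a truncated version, inside a structure containing both, is Otto's \cite{Otto04}. Exchanging two isomorphic parts between consecutive layers is a device from the locality proofs of Grohe and Schwentick \cite{GS} and of Anderson et al.\ \cite{AMSS}. Keeping a twist away from the chosen elements is familiar from Cai, F\"urer and Immerman \cite{CFI}, and halving from the textbook game on long paths. The tests in Section~\ref{sec:EF} are instances of the modality of instantial neighbourhood logic \cite{INL}, whose relation to inquisitive modalities is studied in \cite{InqNL}. What we add is the two-track model and the counting argument of Section~\ref{sec:main}.

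\section{Inquisitive modal logic}\label{sec:logic}

We recall the definitions, following \cite{CO17}. Fix a set $\PP$ of atoms.

\begin{definition}[models]
An \emph{inquisitive modal model} $\M=\langle W,\Sigma,V\rangle$ has a set $W$ of worlds, a valuation $V\colon\PP\to\wp(W)$, and for each $w\in W$ a non-empty family $\Sigma(w)\subseteq\wp(W)$ that is closed under taking subsets. Subsets of $W$ are called \emph{(information) states}. We put $\sigma(w)=\bigcup\Sigma(w)$.
\end{definition}

Formulae of \inqml\ are built from atoms and $\bot$ by the connectives $\land,\to,\lori$ and the modalities $\Box,\boxplus$. Those of modal depth at most $n$ form $\inqml_n$. We write $\neg\phi$ for $\phi\to\bot$ and $\phi\lor\psi$ for $\neg(\neg\phi\land\neg\psi)$. Empty conjunctions and disjunctions stand for truth and falsity.

\begin{definition}[support and truth]
Support at a state $s$ of a model $\M$ is defined by:
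\[
\begin{array}{lcl}
s\models p &\iff& s\subseteq V(p),\\
s\models\bot &\iff& s=\emptyset,\\
s\models\phi\land\psi &\iff& s\models\phi\text{ and }s\models\psi,\\
s\models\phi\lori\psi &\iff& s\models\phi\text{ or }s\models\psi,\\
s\models\phi\to\psi &\iff& \text{every }t\subseteq s\text{ that supports }\phi\text{ supports }\psi,\\
s\models\Box\phi &\iff& \sigma(w)\models\phi\text{ for all }w\in s,\\
s\models\boxplus\phi &\iff& t\models\phi\text{ for all }w\in s\text{ and }t\in\Sigma(w).
\end{array}
\]
A formula is \emph{true} at $w$ if $\{w\}$ supports it.
\end{definition}

An immediate induction shows that $\emptyset$ supports every formula and that support passes to subsets. Consequently
\begin{equation}\label{eq:neg}
s\models\neg\phi\iff\phi\text{ is true at no world of }s.
\end{equation}
In particular, $\neg$, $\land$ and $\lor$ behave classically at worlds.

\section{Inquisitive bisimulation}

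Say that a relation \emph{matches} two sets if every member of either set is related to a member of the other. A relation $Z$ between worlds thus induces a relation between states. If this induced relation matches two families of states, we again say that $Z$ matches them. The following is the back-and-forth form of the game definition in \cite{CO17}.

\begin{definition}[bisimilarity]
A \emph{bisimulation} between $\M$ and $\M'$ is a relation $Z\subseteq W\times W'$ such that, whenever $wZw'$, the worlds $w,w'$ satisfy the same atoms and $Z$ matches $\Sigma(w)$ with $\Sigma'(w')$. We write $\M,w\sim\M',w'$ if some bisimulation relates $w$ to $w'$.

Further, $w\sim^0w'$ if $w,w'$ satisfy the same atoms, and $w\sim^{n+1}w'$ if in addition $\sim^n$ matches $\Sigma(w)$ with $\Sigma'(w')$. For states, $s\sim s'$ and $s\sim^ns'$ mean that the respective relation matches $s$ with $s'$.
\end{definition}

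By induction on $n$, every bisimulation is contained in $\sim^n$. It is convenient to name the $\sim^n$-classes. Define the \emph{$n$-type} of a world by
\[
\tp^0(w)=\{p: w\in V(p)\},\qquad
\tp^{n+1}(w)=\bigl(\tp^0(w),\ \{\tp^n[s]: s\in\Sigma(w)\}\bigr),
\]
where $\tp^n[s]=\{\tp^n(v):v\in s\}$. Again by induction, $w\sim^nw'$ iff $\tp^n(w)=\tp^n(w')$, and $s\sim^ns'$ iff $\tp^n[s]=\tp^n[s']$. Let $T_n$ be the set of $n$-types that occur in some model. If $\PP$ is finite, so is every $T_n$.

\section{The Ehrenfeucht--Fra\"\i ss\'e correspondence}\label{sec:EF}

\begin{proposition}[invariance]\label{prop:inv}
If $s\sim^ns'$ and $\phi\in\inqml_n$, then $\M,s\models\phi$ iff $\M',s'\models\phi$.
\end{proposition}

\begin{proof}
We use induction on $\phi$, for all $n$ at once. Atoms, $\bot$, $\land$ and $\lori$ are immediate. For $\to$, each $t\subseteq s$ is $n$-bisimilar to the subset $\{v\in s':\tp^n(v)\in\tp^n[t]\}$ of $s'$, and symmetrically. For the modalities we have $n\geq1$, and it suffices to compare worlds $w\sim^nw'$. The sets $\tp^{n-1}[t]$ for $t\in\Sigma(w)$ are the same as those for $t\in\Sigma'(w')$, which settles $\boxplus$. Taking unions gives $\sigma(w)\sim^{n-1}\sigma'(w')$, which settles $\Box$.
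\end{proof}

For a non-empty $A\subseteq T_n$, say that $w$ \emph{passes the test $A$} if some $s\in\Sigma(w)$ contains a world of each type in $A$.

\begin{observation}\label{obs:tests}
Two worlds have the same $(n+1)$-type iff they satisfy the same atoms and pass the same tests $A\subseteq T_n$.
\end{observation}

\begin{proof}
If $s\in\Sigma(w)$ witnesses the test $A$, delete from $s$ the worlds whose type is not in $A$. The result is still in $\Sigma(w)$. So $\{\tp^n[s]:s\in\Sigma(w)\}$ consists exactly of $\emptyset$ and the tests that $w$ passes.
\end{proof}

\begin{proposition}[characteristic formulae]\label{prop:char}
Let $\PP$ be finite. For each $a\in T_n$ there is a formula $\chi_a\in\inqml_n$ that is true exactly at the worlds of $n$-type $a$.
\end{proposition}

\begin{proof}
For $n=0$, take a conjunction of literals. Given the formulae for $T_n$, it follows from \eqref{eq:neg} that a world passes the test $\{a_1,\dots,a_k\}\subseteq T_n$ iff it satisfies
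\[
\neg{\boxplus}(\neg\chi_{a_1}\lori\cdots\lori\neg\chi_{a_k}).
\]
By Observation~\ref{obs:tests}, each $(n+1)$-type is defined by a Boolean combination of atoms and these finitely many formulae.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EF}]
One direction is Proposition~\ref{prop:inv}. If $s\not\sim^ns'$, some $n$-type $a$ occurs in just one of the two states. By \eqref{eq:neg}, $\neg\chi_a$ is supported by just the other.
\end{proof}

\section{Relational inquisitive models}

\begin{definition}[relational models]
A \emph{relational (inquisitive) model} is a two-sorted structure $\MM=\langle W,S,E,\in,(P_p)_{p\in\PP}\rangle$ with $W\neq\emptyset$, $S\subseteq\wp(W)$, $E\subseteq W\times S$ and $P_p\subseteq W$, such that $\Sigma(w)=\{s:wEs\}$ and $V(p)=P_p$ define an inquisitive modal model on $W$. It is \emph{locally full} if $\wp(\sigma(w))\subseteq S$ for all $w$, and \emph{full} if $S=\wp(W)$.
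\end{definition}

Support, truth, types and bisimilarity in $\MM$ are those of $\langle W,\Sigma,V\rangle$. We write $\FO$ for two-sorted first-order logic with equality in the signature of $\MM$. The variables $x,y$ range over $W$, and $\lambda$ ranges over $S$.

\begin{proposition}\label{prop:FO}
Every property of worlds definable in \inqml\ is $\sim$-invariant and $\FO$-definable over the class of all relational models.
\end{proposition}

\begin{proof}
Discarding the atoms that the formula does not mention, we may take $\PP$ finite. By Proposition~\ref{prop:inv}, the property depends only on the $n$-type, for some $n$. So it is $\sim$-invariant, and it remains to define each type $a$ by a formula $\xi_a(x)\in\FO$. This is the induction of Proposition~\ref{prop:char}, with the test $A$ now expressed by
\[
\exists\lambda\Bigl(Ex\lambda\land\bigwedge_{a\in A}\exists y\,\bigl(y\in\lambda\land\xi_a(y)\bigr)\Bigr).\qedhere
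\]
\end{proof}

\section{The $\sim$-invariant fragment of FO}\label{sec:main}

\subsection{The Characterisation Theorem}

A property is \emph{$\sim$-invariant over} a class $\CC$ if it does not distinguish bisimilar worlds of models in $\CC$. In full, the main theorem reads as follows.

\medskip\noindent
\textbf{Theorem~\ref{thm:main}.}
\emph{Let $\CC$ consist of all relational models, or all finite ones, or all locally full ones, or all finite locally full ones. For a property of worlds the following are equivalent over $\CC$:}
\begin{enumerate}
\item[(i)] \emph{it is definable in \inqml;}
\item[(ii)] \emph{it is $\sim$-invariant and definable in $\FO$.}
\end{enumerate}
\emph{A definition of quantifier rank $q$ in \textup{(ii)} yields one of modal depth at most $2^q$ in \textup{(i)}.}

\medskip
In view of Propositions~\ref{prop:char} and~\ref{prop:FO}, the task is to show that a $\sim$-invariant first-order formula is $\sim^n$-invariant for a suitable $n$. We associate with each world $w$ two new worlds that the formula cannot distinguish. One is bisimilar to $w$. The other depends, up to bisimilarity, only on the $n$-type of $w$.

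\subsection{The Two-Track Model}

Fix $n$ and a relational model $\MM$. For $v\in W$ and $0\leq i\leq n$, write $v_i^\pm$ for the triple $(v,i,\pm)$. We call $i$ its \emph{level} and $\pm$ its \emph{sign}. For $s\subseteq W$, put $s_i^\pm=\{v_i^\pm:v\in s\}$.

\begin{definition}[two-track model]\label{def:tracks}
The worlds of $\MM^*$ are all the $v_i^\pm$, and its second sort $S^*$ consists of all the sets $s_i^\pm$ with $s\subseteq W$. The world $v_i^\pm$ satisfies the same atoms as $v$, and the relation $E$ is given by
\begin{align*}
\Sigma^*(v_i^\pm)&=\{s_{i-1}^\pm:s\in\Sigma(v)\}\qquad(i>0),\\
\Sigma^*(v_0^+)&=\{s_0^+:s\in\Sigma(v)\},\\
\Sigma^*(v_0^-)&=\{\emptyset\}.
\end{align*}
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{cccccccccl}
W_n^+&\longrightarrow&W_{n-1}^+&\longrightarrow&\cdots&\longrightarrow&W_1^+&\longrightarrow&W_0^+&\!\!\!\circlearrowleft\\[1.5ex]
W_n^-&\longrightarrow&W_{n-1}^-&\longrightarrow&\cdots&\longrightarrow&W_1^-&\longrightarrow&W_0^-&
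\end{array}
\]
\caption{The model $\MM^*$. Each arrow is a copy of $\Sigma$.}
\end{figure}

Each $\Sigma^*(u)$ is non-empty and closed under subsets. Its union lies within one copy $W_i^\pm$, all of whose subsets belong to $S^*$. So $\MM^*$ is a locally full relational model, and it is finite if $\MM$ is. Hence each of the four classes is closed under $\MM\mapsto\MM^*$.\footnote{The journal version \cite{CO21} also requires the second sort to be closed under subsets. Since $S^*$ is, the proof covers that definition as well.}

\begin{lemma}\label{lem:tracks}
For world-pointed relational models $\MM,w$ and $\NN,u$:
\begin{enumerate}
\item[\textup{(a)}] $\MM,w\sim\MM^*,w_n^+$;
\item[\textup{(b)}] if $\MM,w\sim^n\NN,u$, then $\MM^*,w_n^-\sim\NN^*,u_n^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), relate each $v$ to all the $v_i^+$. This relation matches $s$ with every $s_i^+$, so it is a bisimulation.

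For (b), relate $v_i^-$ to $z_i^-$ whenever $\MM,v\sim^i\NN,z$. Related worlds satisfy the same atoms. If $i=0$, both are assigned the family $\{\emptyset\}$. If $i>0$, then $\sim^{i-1}$ matches the families of $v$ and $z$, so our relation matches their copies on level $i-1$. Thus it is a bisimulation.
\end{proof}

\subsection{Twists and Pigeonholes}

\begin{lemma}\label{lem:twist}
If $n\geq2^q$, then $w_n^+$ and $w_n^-$ satisfy the same $\FO$-formulae of quantifier rank at most $q$ in $\MM^*$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n$, let the \emph{twist} $\pi_j$ change the sign of every world of level at least $j$ and fix the other worlds. Let it act on states elementwise, so that it sends $s_i^\pm$ to $s_i^\mp$ if $i\geq j$ and fixes it otherwise. Each twist is an involution of both sorts. The twists have two properties:
\begin{enumerate}
\item[(A)] An element of either sort has at most two images under the twists.
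\item[(B)] For an atomic formula $\alpha$ and a tuple $\abar$, there is at most one $j$ for which $\alpha(\abar)$ and $\alpha(\pi_j\abar)$ differ in truth value.
\end{enumerate}
Property (A) holds because only the sign can change. For (B), every twist respects $=$, $\in$ and the predicates $P_p$. It remains to consider $uEt$, where $u$ has level $i$, say. Let $j\neq i$. If $j>i$, then $\pi_j$ fixes $u$ and every state in $\Sigma^*(u)$. If $j<i$, then $\pi_j$ changes signs on both levels $i$ and $i-1$, and the first clause of Definition~\ref{def:tracks} treats the two signs alike. In both cases $\pi_j$ maps $\Sigma^*(u)$ onto $\Sigma^*(\pi_ju)$, so $uEt$ iff $(\pi_ju)E(\pi_jt)$. This proves (B).

We now show, by induction on $\psi$, for all $r\geq0$ and all tuples $\abar,\bbar$ of the appropriate sorts:
\begin{quote}
$(\ast)$\quad If $\psi(\xbar)$ has quantifier rank at most $r$, and $\pi_j\abar=\bbar$ for more than $2^r$ indices $j$, then $\MM^*\models\psi(\abar)$ iff $\MM^*\models\psi(\bbar)$.
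\end{quote}
If $\psi$ is atomic, there are at least two such indices, and by (B) one of them preserves the truth value. Boolean connectives are immediate. Let $\psi=\exists z\,\theta(\xbar,z)$, with $z$ of either sort, and suppose that $\theta(\abar,c)$ holds. By (A), more than $2^{r-1}$ of the given indices send $c$ to one and the same element $d$. By the induction hypothesis $\theta(\bbar,d)$ holds, and hence so does $\psi(\bbar)$. The converse is symmetric, because twists are involutions.

All $n+1>2^q$ twists send $w_n^+$ to $w_n^-$, so $(\ast)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:FO} shows that (i) implies (ii). Conversely, let $\phi(x)\in\FO$ have quantifier rank $q$ and be $\sim$-invariant over $\CC$. Put $n=2^q$.

Suppose first that $\PP$ is finite. If $\MM,\NN\in\CC$ and $\MM,w\sim^n\NN,u$, then Lemmas~\ref{lem:tracks} and~\ref{lem:twist} give
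\[
\MM,w\ \sim\ \MM^*,w_n^+\ \equiv_q\ \MM^*,w_n^-\ \sim\ \NN^*,u_n^-\ \equiv_q\ \NN^*,u_n^+\ \sim\ \NN,u,
\]
where $\equiv_q$ is agreement on $\FO$-formulae of rank at most $q$. All these models are in $\CC$, so every step preserves the truth value of $\phi$. Over $\CC$, that value therefore depends only on the $n$-type. By Proposition~\ref{prop:char}, $\phi$ is equivalent over $\CC$ to $\bigvee_a\chi_a\in\inqml_n$, where $a$ ranges over the $n$-types of the worlds that satisfy $\phi$ in models from $\CC$.

For arbitrary $\PP$, let $\PP_0$ be the finite set of atoms whose predicates occur in $\phi$. Membership in $\CC$ does not depend on the valuation. Interpreting all other atoms as empty thus shows that $\phi$ is $\sim$-invariant over the corresponding class of $\PP_0$-models. There it is equivalent to an $\inqml_n$-formula over $\PP_0$. Neither formula mentions the other atoms, so the two are equivalent over $\CC$.
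\end{proof}

\section{Conclusion}

The first-order part of the proof uses only properties (A) and (B) of the twists. It measures no distances, so the empty state causes no difficulty: every twist fixes it. The proof also shows what is different about full models, over which the characterisation fails \cite{CO17}. If all sets of worlds were added to $S^*$, then (B) would survive, but a state meeting many levels could have many images, contrary to (A). The method extends to properties of information states, as the appendix shows. It does not cover the epistemic models of \cite{COepi}, because $\MM^*$ violates their frame conditions.

\appendix
\section{Appendix: Properties of States}

A version of Theorem~\ref{thm:main} for states is announced in \cite{CO17} and treated in \cite{CO21}. It follows from the same construction.

\begin{proposition}
Let $\CC$ be as in Theorem~\ref{thm:main}. A property of pairs $\MM,s$ with $\MM\in\CC$ and $s\in S$ is defined by support of an \inqml-formula iff it is $\FO$-definable, is $\sim$-invariant, always holds of $\emptyset$, and passes from $s$ to every subset of $s$ in $S$.
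\end{proposition}

\begin{proof}
As before, we may take $\PP$ finite. By Proposition~\ref{prop:inv}, support of an $\inqml_n$-formula depends only on $\tp^n[s]$. So it is $\sim$-invariant, and it is expressed by a Boolean combination of the formulae $\exists y\,(y\in\lambda\land\xi_a(y))$ for $a\in T_n$. The other two conditions were noted in Section~\ref{sec:logic}.

Conversely, let $\phi(\lambda)$ of rank $q$ define a property as described, and put $n=2^q$. Lemma~\ref{lem:tracks} extends to states elementwise. Every twist sends $s_n^+$ to $s_n^-$, so $(\ast)$ applies to these two states. The chain in the proof of Theorem~\ref{thm:main} now shows that, over $\CC$, the truth of $\phi(s)$ depends only on $\tp^n[s]$.

Let $A_1,\dots,A_k$ be the sets $\tp^n[s]$ arising from pairs that satisfy $\phi$; the empty set is one of them. This list is closed under subsets. Indeed, suppose $\phi$ holds of $\MM,s$ and $B\subseteq\tp^n[s]$, and put $t=\{v\in s:\tp^n(v)\in B\}$. Then $\phi$ holds of $\MM^*,s_n^+$, hence of $\MM^*,t_n^+$, and $\tp^n[t_n^+]=B$. So $\phi$ holds of $s$ iff $\tp^n[s]\subseteq A_i$ for some $i$. By \eqref{eq:neg}, this says that $s$ supports $\psi_1\lori\cdots\lori\psi_k$, where $\psi_i=\bigwedge_{a\in T_n\setminus A_i}\neg\chi_a$.
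\end{proof}

\end{document}
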